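\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\g}{\mathfrak g}
\newcommand{\ag}{\mathfrak a}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\tg}{\mathfrak t}
\newcommand{\lgg}{\mathfrak l}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\Sy}{\mathcal S}
\newcommand{\p}{\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Stab}{\operatorname{Stab}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{ex}{Example}

\allowdisplaybreaks

\title[Symmetries of ODE systems of arbitrary mixed order]{Symmetry algebras of ODE systems\\ of arbitrary mixed order}
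\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the symmetry algebra of a trivial system of any number of ODEs of any orders, for each of the exterior differential systems attached to it by a skew Young tableau. This determines the Sternberg and Tanaka prolongations of all flag symbols of curves. We obtain explicit generators, a necessary and sufficient condition for finite type, and a closed formula for the dimension.

The same dimension bounds the symmetry algebra of every smooth non-linear system of the given orders, with no regularity assumption, and only trivializable systems attain it. For point symmetries of two equations of different orders we also find the submaximal dimension. It is smaller than the maximal one by $1$, $2$ or $3$, depending on arithmetic properties of the orders.
\end{abstract}

\maketitle

\section{Introduction}

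The aim of this paper is to determine the symmetry algebras of the systems
\begin{equation}\label{triv}
(y^a)^{(k_a)}(x)=0,\qquad a=1,\dots,m,
\end{equation}
for all $m$ and all orders $k_a$, and to compare them with those of non-linear systems. Such a system defines several exterior differential systems (EDS), because one can choose the jet space of lower order whose projection has to be preserved. We treat all these choices.

The case $m=2$ is due to Doubrov and Zelenko~\cite{dz13}. Their main theorem concerns two particular EDS. It states that the symmetry algebra of each is finite-dimensional and equals the Sternberg prolongation of a certain linear Lie algebra. They also encode the other EDS by skew Young tableaux and list the symmetries for tableaux with two rows. In the recent paper~\cite{dz26} they consider any number of equations. There finite-dimensionality is deduced from a general criterion for pseudo-product structures, and the dimensions for particular tableaux are found by computer.

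Our first result, Theorem~\ref{main}, gives the complete answer for every tableau, including those of infinite type. The Sternberg prolongation, the Tanaka prolongation and the algebra of polynomial symmetries coincide, and we list their elements. Apart from the single equation $y''=0$, the algebra is finite-dimensional exactly when two columns of the tableau meet all its rows. Its dimension is then given by formula~\eqref{dim}. The exceptional algebras of~\cite{dz13}, which contain $\sll(3,\R)$ or $\mathfrak{sp}(4,\R)$, extend to two families, and there are no other exceptions of finite type.

The second result concerns non-linear systems. For equal orders it is known that the trivial system is the unique most symmetric one; see~\cite{olver,kt}. For mixed orders, finite-dimensionality of the point symmetry algebra goes back to~\cite{gg}; see also~\cite[Appendix~A]{ks} for pairs of equations. Here the Tanaka symbol depends on the right-hand sides and may vary from point to point. Accordingly, the frame bundle for point transformations in~\cite[Section~6]{dz13} is built under an extra condition on the right-hand sides. The general construction of~\cite{dz26} uses the symbols of the given structure and assumes that their prolongations have constant dimensions. In Theorem~\ref{bound} we show that the trivial system is the unique most symmetric one for all orders and all EDS, without any condition of this kind.

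The third result, Theorem~\ref{gap}, gives the submaximal dimension of the point symmetry algebra for two equations of orders $2\le k<l$. For systems of equal orders at least three, Kessy and The~\cite{kt} showed that the gap below the maximum is always $2$. In mixed order it can be $1$, $2$ or $3$. For instance, it equals $1$ if $k\ge3$ and $k-1$ divides $l+1$. We do not solve the submaximal problem for three or more equations, or for the other EDS.

Several of our tools are known. The weighted polynomials of Section~\ref{sec:sym} are suggested by the description of automorphisms of weighted projective spaces~\cite{cox}, and they replace the functions of~\cite[Lemma~1]{dz13}. Bounding symmetries by their leading terms is Poincar\'e's method, familiar from CR geometry~\cite{cm}. The proof of Lemma~\ref{euler} is the deformation argument for Euler-like vector fields from~\cite{blm,mein}.

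In Section~\ref{sec:eds} we define the EDS and write down the equations for their symmetries. We solve them in Section~\ref{sec:sym}, and prove the main theorem on prolongations in Section~\ref{sec:prol}. Section~\ref{sec:nlin} contains the bound for non-linear systems, and Section~\ref{sec:gap} the submaximal dimensions.

\section{Tableaux and their EDS}\label{sec:eds}

\subsection{Skew tableaux}
A \emph{tableau} consists of $m$ rows of boxes. Row $a$ occupies the columns $s_a,s_a+1,\dots,t_a$, numbered by positive integers, and has length $k_a=t_a-s_a+1$. We assume only that some row has length at least two.

Let $\E_0$ be the equation manifold of~\eqref{triv}, with coordinates $x$ and $y^a_i$, $0\le i<k_a$. We put $y^a_i$ in row $a$ and column $t_a-i$, and set $y^a_{k_a}=0$ in formulas on $\E_0$. The prolonged solutions are the integral curves of
\[
X=\p_x+\sum_{a,i}y^a_{i+1}\p_{y^a_i}.
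\]
Let $E=\langle X\rangle$, let $F^p$ be spanned by the fields $\p_{y^a_i}$ from the columns $\le p$, and let $D^p=E\oplus F^p$.

\begin{dfn}
A \emph{symmetry of the tableau} is a vector field on an open subset of $\E_0$ that preserves $E$ and all the distributions $D^p$.
\end{dfn}

\begin{lem}\label{det}
The symmetries of a tableau are the vector fields
\[
S=\xi X+\sum_{a,i}(X^iQ^a)\,\p_{y^a_i}
\]
such that, for every $a$, we have $X^{k_a}Q^a=0$ and
\begin{equation}\label{eq:det}
\frac{\p Q^a}{\p y^b_j}=
\begin{cases}-\xi,&(b,j)=(a,1),\\ 0,&\text{otherwise,}\end{cases}
\end{equation}
for all coordinates $y^b_j$ in the columns $<t_a$.
\end{lem}

\begin{proof}
Put $\xi=S(x)$. The field $S$ preserves $E$ if and only if $S-\xi X$ commutes with $X$. This gives the stated form of $S$ and the equations $X^{k_a}Q^a=0$.

Let $\theta^a_i=dy^a_i-y^a_{i+1}dx$ and $\theta^a_{k_a}=0$. The annihilator of $D^p$ is spanned by the forms $\theta^a_i$ from the columns $>p$. So $S$ preserves all $D^p$ if and only if each $L_S\theta^a_i$ is a combination of forms from the columns $\ge t_a-i$. We have $L_X\theta^a_i=\theta^a_{i+1}$ and
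\[
L_S\theta^a_0=\sum_{b,j}\frac{\p Q^a}{\p y^b_j}\,\theta^b_j+\xi\theta^a_1,
\qquad
L_S\theta^a_{i+1}=L_XL_S\theta^a_i-X(\xi)\theta^a_{i+1}.
\]
By the first formula the condition for $i=0$ is~\eqref{eq:det}. By the second, it implies the conditions for $i>0$.
\end{proof}

We call the $Q^a$ the \emph{generating functions} of $S$.

\subsection{The EDS of shift $\lambda$}
Let $\kappa=(k_1,\dots,k_m)$ with all $k_a\ge2$, and consider a system
\begin{equation}\label{nlin}
(y^a)^{(k_a)}=f^a,\qquad a=1,\dots,m,
\end{equation}
where the $f^a$ are smooth functions of $x$ and $y^b_j$, $j<k_b$, on a connected open set $\E$. Its prolonged solutions are the integral curves of $X_f=X+\sum_a f^a\p_{y^a_{k_a-1}}$. A \emph{shift} is a tuple of integers $\lambda=(\lambda_1,\dots,\lambda_m)$ with $0\le\lambda_a\le k_a-2$. The fibers of the projection to the mixed jet space $J^\lambda$ are tangent to
\[
F=\langle\p_{y^a_i}\mid i>\lambda_a\rangle .
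\]

\begin{dfn}
The \emph{EDS of shift $\lambda$} of~\eqref{nlin} is the pair of distributions $(\langle X_f\rangle,F)$. Its \emph{symmetries} are the vector fields preserving both of them. It is \emph{trivializable near a point} if a local diffeomorphism defined near this point takes it to the pair $(E,F)$ of~\eqref{triv}. It is \emph{trivializable} if this holds at every point.
\end{dfn}

For $\lambda=0$ these are the point symmetries and point transformations. The EDS of first and second kind in~\cite{dz13} have $\kappa=(k,l)$ and the shifts $(0,0)$ and $(k-2,l-2)$.

The \emph{tableau of $(\kappa,\lambda)$} is defined by $t_a=p+1+\lambda_a$, where $p$ is any sufficiently large integer. Then $F=F^p$, and the columns $p$ and $p+1$ meet every row. Conversely, every tableau with two such columns arises in this way.

\section{Symmetry computation}\label{sec:sym}

In this section all functions and vector fields are polynomial. We first describe the kernels of the powers of $X$. For $0\le j\le n<k_b$ put
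\[
g^b_{n,j}=\prod_{i=j+1}^{n}(k_b-i-xX)\;y^b_j .
\]
For example, $g^b_{0,0}=y^b_0$, $g^b_{1,0}=(k_b-1)y^b_0-xy^b_1$ and $g^b_{1,1}=y^b_1$. In general $g^b_{n,j}$ is a non-zero constant multiple of $y^b_j$ plus an $\R[x]$-linear combination of $y^b_{j+1},\dots,y^b_n$. Hence $x,g^b_{n,0},\dots,g^b_{n,n}$ freely generate the ring $\R[x,y^b_0,\dots,y^b_n]$. We define a \emph{weighted degree} by
\[
\deg x=1,\qquad \deg g^b_{n,j}=k_b-1-n .
\]

\begin{lem}\label{kernel}
Choose a set of rows, and a number $0\le n_b<k_b$ for each chosen row. Let $Q$ be a polynomial in $x$ and the $y^b_j$, $j\le n_b$. Then $X^{e+1}Q=0$ if and only if $Q$ has weighted degree at most $e$ as a polynomial in $x$ and the $g^b_{n_b,j}$.
\end{lem}

\begin{proof}
The equation says that along each solution of~\eqref{triv} the function $Q$ is a polynomial in $x$ of degree at most $e$. Attach to a solution the binary forms $Y^b=u_0^{k_b-1}y^b(u_1/u_0)$. By Euler's identity, along this solution
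\[
g^b_{n,j}=\big(\p_{u_0}^{\,n-j}\p_{u_1}^{\,j}Y^b\big)(1,x).
\]
This is a polynomial in $x$ of degree at most $k_b-1-n$, which proves the ``if'' part.

For $n=n_b$, let $\gamma^b_j$ be the coefficient of $x^{k_b-1-n}$ in this polynomial. It is a non-zero multiple of the coefficient of $u_0^{n-j}u_1^{k_b-1-n+j}$ in $Y^b$. So the $\gamma^b_j$ are independent linear functions on the space of solutions. Suppose $Q\ne0$ has weighted degree $e'$, and let $\bar Q(x,g)$ be its part of degree exactly $e'$. Along a solution, the coefficient of $x^{e'}$ in $Q$ is $\bar Q(1,\gamma)$. As $\bar Q$ is weighted homogeneous and $\deg x=1$, this coefficient does not vanish identically. Thus $X^{e+1}Q=0$ forces $e'\le e$.
\end{proof}

We need some notation to list the symmetries. For a row $a$, let $\A_a$ be the space of polynomials of weighted degree at most $k_a-1$ in $x$ and the variables
\begin{equation}\label{vars}
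g^b_{n,j},\qquad t_b\ge t_a,\quad n=\min(t_b-t_a,\,k_b-1),\quad 0\le j\le n .
\end{equation}
Such a variable has degree $\max(t_a-s_b,0)$. Next, put
\[
T=\max\{t_a\mid k_a\ge2\},\qquad L=\{a\mid k_a\ge2,\ t_a=T\},
\]
and let $\C$ be the ring of polynomials in the $y^b_0$ with $k_b=1$ and $t_b\ge T$. If there are no rows of length one, then $\C=\R$. If $L=\{a\}$, let $\B$ be the space of polynomials of weighted degree at most $k_a-1$ in $x,g^a_{1,0},g^a_{1,1}$. Finally, let $S_{\xi,\rho}$ denote the field with $S(x)=\xi$ and generating functions
\begin{equation}\label{lift}
Q^b=\tfrac12(k_b-1)\rho\,y^b_0-\xi y^b_1,\qquad b=1,\dots,m.
\end{equation}

\begin{prop}\label{list}
The polynomial symmetries of a tableau are spanned by the following vector fields.
\begin{enumerate}
\item[(a)] The fields with $\xi=0$ and $Q^a\in\A_a$ for all $a$. These are all the polynomial symmetries with $\xi=0$.
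\item[(b)] The $\C$-multiples of $S_{1,0}$, $S_{x,0}$ and $S_{x^2,2x}$.
\item[(c)] If $|L|\ge2$, the $\C$-multiples of $S_{y^a_0,0}$ and $S_{xy^a_0,2y^a_0}$, where $a\in L$ and $k_a=2$.
\item[(d)] If $L=\{a\}$ and $k_a\le3$, the fields with arbitrary $Q^a\in\C\otimes\B$, with $\xi=-\p Q^a/\p y^a_1$, and with $Q^b$, $b\ne a$, given by~\eqref{lift} for $\rho=\frac2{k_a-1}\,\p Q^a/\p y^a_0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $\xi=0$, condition~\eqref{eq:det} says that $Q^a$ depends only on $x$ and the columns $\ge t_a$. So (a) follows from Lemmas~\ref{det} and~\ref{kernel}. It remains to show that the fields (b)--(d) are symmetries and that their linear combinations realize every possible $\xi$.

We use the following fact. For $k\ge2$ and $A,\xi\in\R[x]$, the operator $u\mapsto Au-\xi u'$ preserves the polynomials of degree $<k$ if and only if
\begin{equation}\label{sl2}
\xi'''=0,\qquad 2A'=(k-1)\xi''.
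\end{equation}
Indeed, applying it to $x^{k-1}$ and $x^{k-2}$ gives $\deg(xA-(k-1)\xi)\le1$ and $\deg(xA-(k-2)\xi)\le2$, which imply~\eqref{sl2}. Conversely, under~\eqref{sl2} the operator raises degrees by at most one, and the image of $x^{k-1}$ has no term $x^k$.

This has two consequences. First, the functions~\eqref{lift} satisfy $X^{k_b}Q^b=0$ whenever
\begin{equation}\label{rho}
X^3\xi=0,\qquad X\rho=X^2\xi .
\end{equation}
Second, let $a\in L$, and suppose that $Q^a$ and $\xi$ satisfy the conditions of Lemma~\ref{det} for row $a$. Put $A=\p Q^a/\p y^a_0$. If we vary the $a$-th component of a solution by a polynomial $u$ of degree $<k_a$, then the variation of $Q^a$ is $Au-\xi u'$. It must have degree $<k_a$. Hence
\begin{equation}\label{lin}
X^3\xi=0,\qquad 2XA=(k_a-1)X^2\xi .
\end{equation}

Now consider the listed fields. In (b) and (c), equations~\eqref{rho} hold, and $\xi,\rho$ depend only on $x$ and the columns $\ge T$. This gives~\eqref{eq:det} for all rows of length at least two, while $Q^b=0$ for the other rows. In (d), the conditions for row $a$ hold by Lemma~\ref{kernel}, and~\eqref{lin} gives~\eqref{rho}. Here $\xi,\rho$ depend on $x$ and the columns $\ge T-1$. This gives~\eqref{eq:det} for the other rows of length at least two, since they have $t_b\le T-1$. So all the listed fields are symmetries.

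Conversely, let $S$ be a polynomial symmetry. We treat the generators of $\C$ as parameters.

Suppose that $L=\{a\}$. By~\eqref{eq:det}, $Q^a$ depends only on $x,y^a_0,y^a_1$. So $Q^a\in\C\otimes\B$ by Lemma~\ref{kernel}, and $\xi=-\p Q^a/\p y^a_1$. If $k_a\le3$, this $\xi$ is realized by (d). If $k_a\ge4$, then $2(k_a-2)>k_a-1$. So $\B$ is spanned by powers of $x$ and by the products of $1,x$ with $g^a_{1,0},g^a_{1,1}$. Hence $\xi\in\C\otimes\langle1,x,x^2\rangle$, which is realized by (b).

Suppose that $|L|\ge2$. For each $a\in L$, the function $\xi=-\p Q^a/\p y^a_1$ depends only on $x$, $y^a_1$ and the $y^b_0$, $b\in L$. Comparing two values of $a$, we see that it depends only on $x$ and these $y^b_0$. The same is then true for $Q^a+\xi y^a_1$. Write $\xi_b=\p\xi/\p y^b_0$ and $\xi_{bc}=\p\xi_b/\p y^c_0$. Then $A+\xi_ay^a_1$ also depends only on $x$ and the $y^b_0$. In the second equation of~\eqref{lin}, the terms containing some $y^b_2$, and the terms quadratic in the $y^b_1$, give
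\begin{align*}
-2\xi_ay^a_2&=(k_a-1)\sum_{b\in L}\xi_by^b_2,\\
-2y^a_1\sum_{b\in L}\xi_{ab}y^b_1&=(k_a-1)\sum_{b,c\in L}\xi_{bc}y^b_1y^c_1 .
\end{align*}
For $b\ne a$ we conclude that $\xi_b=0$ if $k_b\ge3$, that $\xi_{bb}=0$, and that $k_a\xi_{ab}=0$. As $a\in L$ is arbitrary, $\xi$ is an affine function of the $y^b_0$ with $k_b=2$, and is independent of the other $y^b_0$. Since $X^3\xi=0$, Lemma~\ref{kernel} shows that $\xi$ is a $\C$-linear combination of $1,x,x^2$ and of $y^b_0,xy^b_0$ for these $b$. It is therefore realized by (b) and (c).
\end{proof}

\section{Sternberg and Tanaka prolongations}\label{sec:prol}

Let $V$ be the space of solutions of~\eqref{triv}. We grade it by giving the monomial $x^i$ in the $a$-th component the degree $i-t_a$. The operator $N=d/dx$ on $V$ is non-zero and has degree $-1$. By the graded Jordan normal form, every non-zero operator of degree $-1$ on a finite-dimensional negatively graded space is of this kind. Thus tableaux describe all non-zero flag symbols of curves in the sense of~\cite{quasi,dz13}.

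Let $\ag\subset\gl(V)$ be the largest graded subalgebra with negative part $\R N$. Its other components are
\[
\ag_i=\{A\in\gl_i(V)\mid [N,A]\in\ag_{i-1}\},\qquad i\ge0 .
\]
The \emph{Sternberg prolongation} $\g$ of $\ag$ is the Lie algebra of polynomial vector fields $\eta$ on $V$ whose Jacobian $d\eta_v$ lies in $\ag$ for all $v\in V$.

Let $\m=\R N\ltimes V$, with $V$ commutative. Let $\Stab(N)$ be the algebra of its derivations of degree zero that preserve $\R N$. The \emph{Tanaka prolongation} of $(\m,\Stab(N))$ is the largest graded Lie algebra $\tg$ with $\tg_-=\m$ and $\tg_0=\Stab(N)$ in which no non-zero element of degree $\ge0$ commutes with $\m$.

We write $[q^n]$ for the coefficient of $q^n$ in a power series.

\begin{thm}\label{main}
The following statements hold for every tableau.
\begin{enumerate}
\item[(a)] The Sternberg prolongation $\g$ and the Tanaka prolongation $\tg$ are both isomorphic to the algebra of polynomial symmetries described in Proposition~\ref{list}.
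\item[(b)] This algebra is finite-dimensional if and only if two columns meet all the rows and the tableau is not a single row of length two. In this case every symmetry on a connected open set is polynomial, and
\begin{equation}\label{dim}
\dim\g=3+\varepsilon+\sum_{a=1}^m\,[q^{k_a-1}]\ \frac1{(1-q)^2}\prod_{b:\,t_b\ge t_a}\frac1{(1-q^{t_a-s_b})^{t_b-t_a+1}} .
\end{equation}
Here $\varepsilon=2r$ if all $t_a$ are equal and exactly $r\ge1$ rows have length two; $\varepsilon=3$ if the last column meets only one row and this row has length three; and $\varepsilon=0$ otherwise.
\item[(c)] For the tableau of $(\kappa,\lambda)$ with $m\ge2$, the algebra $\g$ is the symmetry algebra of the EDS of shift $\lambda$ of~\eqref{triv}.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Identify $\R\times V$ with $\E_0$ by sending $(x,v)$ to the jet of $v$ at $x$. Then $X=\p_x$ and $F^p=e^{-xN}V^p$, where $V^p$ is the sum of the components of $V$ of degree $\ge-p$. A field preserving $E$ is locally of the form $S=\xi(x,v)\p_x+\eta(v)$. For $w\in V^p$ we have
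\[
[S,e^{-xN}w]\equiv-(\xi N+d\eta_v)\,e^{-xN}w\pmod E .
\]
So $S$ is a symmetry if and only if $e^{x\ad N}d\eta_v+\xi N$ has no components of negative degree. This condition determines $\xi$ from $\eta$, and $\xi$ is polynomial if $\eta$ is. A suitable $\xi$ exists if and only if the negative part of $(\ad N)^jd\eta_v$ lies in $\R N$ for all $j\ge0$ and all $v$. By the definition of $\ag$, this means that $d\eta_v\in\ag$. Hence $S\mapsto\eta$ is an isomorphism from the polynomial symmetries onto $\g$.

For the comparison with $\tg$ we follow~\cite[Section~5]{dz13}, without the assumption made there that $V$ is stable under the derivations of degree zero. The grading of $V$ induces a grading of $\g$ with finite-dimensional components. Differentiation along $V$ lowers this degree, and $\ag$ has no elements of degree $<-1$. So an element of $\g$ of negative degree has no terms of order two or more in $v$. Thus $\g_-=V\oplus\R N\cong\m$. Elements of $\g_0$ vanish at the origin, so their brackets with $N$ lie in $\R N$. Only constant fields commute with $V$. Therefore $\g$ embeds in $\tg$ as a graded subalgebra.

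Conversely, $\h=\R N\oplus\bigoplus_{i\ge0}\tg_i$ is a subalgebra of $\tg$ complementary to $V$. Its image in $\gl(\tg/\h)=\gl(V)$ is a graded subalgebra with negative part $\R N$, so it lies in $\ag$. For $u\in\tg$ define the polynomial vector field
\[
\phi(u)(v)=\pr_V\big(e^{\ad v}u\big).
\]
Its derivative at $v$ in the direction $w$ is $\pr_V[w,u']$, where $u'$ is the $\h$-component of $e^{\ad v}u$. Hence $\phi$ maps $\tg_i$ to $\g_i$. Its kernel consists of those $u\in\h$ whose iterated brackets with $V$ all lie in $\h$. This kernel is graded, is stable under $\ad\m$, and meets $\m$ trivially. By the defining property of $\tg$ it is zero. So $\dim\tg_i\le\dim\g_i$, and $\g\cong\tg$.

(b) If there are no two columns meeting all rows, then $t_a\le s_b$ for some $a,b$. Some of the variables~\eqref{vars} then have degree zero, so $\A_a$ is infinite-dimensional. For a single row of length two, $\B$ is infinite-dimensional.

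In all other cases $\C=\R$, and in~\eqref{vars} we have $n=t_b-t_a$. Row $b$ contributes $t_b-t_a+1$ variables of degree $t_a-s_b>0$. So the $a$-th summand in~\eqref{dim} is $\dim\A_a$. It remains to count the functions $\xi$. A row $a\in L$ of length two forces $t_b\ge s_a+1=T$ for all $b$. Then all $t_b$ are equal and $|L|=m\ge2$, and item (c) of Proposition~\ref{list} adds $2r$ functions to $1,x,x^2$. If $L=\{a\}$ and $k_a=3$, then $\B$ is the space of quadratic forms in $1,x,y^a_1,2y^a_0-xy^a_1$. It has dimension $10$, and $\p/\p y^a_1$ has the kernel $\langle1,x,x^2,y^a_0\rangle$ on it. So the functions $\xi$ form a space of dimension $6$. This proves~\eqref{dim}.

If $S$ is a smooth symmetry, then $d\eta_v\in\ag$ for all $v$, as shown in (a). So all homogeneous terms of the Taylor series of $\eta$ at any point belong to $\g$. When $\g$ is finite-dimensional, all derivatives of $\eta$ of sufficiently high order vanish identically, and $S$ is polynomial.

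(c) We have $D^p=E\oplus F$, and the columns $p,p+1$ meet all rows. Therefore
\begin{equation}\label{recover}
\begin{aligned}
D^{i+1}&=D^i+[E,D^i]&&\text{for }i\ge p,\\
D^{i-1}&=\{Y\in D^i\mid[E,Y]\subset D^i\}&&\text{for }1\le i\le p .
\end{aligned}
\end{equation}
So a symmetry of $(E,F)$ is a symmetry of the tableau. Conversely, $F=D^p\cap\ker dx$, so a symmetry of the tableau preserves $F$ if $\xi$ depends only on $x$ and the columns $>p$. If $|L|\ge2$, then $\xi$ involves only the columns $\ge T\ge p+1$. If $|L|=1$, then $T\ge p+2$ because $m\ge2$, and $\xi$ involves only the columns $\ge T-1$.
\end{proof}

From now on $m\ge2$, and we write $\g(\kappa,\lambda)$ for the algebra in part (c). Its structure can be read off from Proposition~\ref{list}. If $\varepsilon=0$, it is $\sll(2,\R)\ltimes\bigoplus_a\A_a$. If $\varepsilon=3$ and $L=\{a\}$, then $S\mapsto Q^a$ maps it onto the algebra $\mathfrak{sp}(4,\R)$ of contact symmetries of $y'''=0$, with kernel $\bigoplus_{b\ne a}\A_b$. The remaining case is covered by the next example.

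\begin{ex}\label{ex:point}
Let $\lambda=0$. Grade $\R[u_0,u_1,Y^1,\dots,Y^m]$ by $\deg u_i=1$ and $\deg Y^a=k_a-1$. The derivations of degree zero act on $x=u_1/u_0$ and $y^a=Y^a/u_0^{k_a-1}$, and they induce exactly the fields of Proposition~\ref{list}. So $\g(\kappa,0)$ is the algebra of these derivations modulo the Euler derivation. If $r$ of the orders are equal to two, it contains $\sll(r+2,\R)$.
\end{ex}

\begin{ex}
For $\kappa=(2,3,4)$ formula~\eqref{dim} gives
\[
\begin{array}{c|cccccc}
\lambda&(0,0,0)&(0,0,1)&(0,0,2)&(0,1,0)&(0,1,1)&(0,1,2)\\ \hline
\dim\g&29&20&36&51&19&22
\end{array}
\]
For $\kappa=(k,l)$ with $3\le k<l\le2k-2$, the EDS of first and second kind both have $2l+6$ independent symmetries. So the equality of dimensions found in~\cite{dz13} for $(2,3)$ occurs for infinitely many pairs.
\end{ex}

\section{The sharp bound for non-linear systems}\label{sec:nlin}

\begin{thm}\label{bound}
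Let $m\ge2$, and let $\Sy$ be the symmetry algebra of the EDS of shift $\lambda$ of any smooth system~\eqref{nlin}. Then
\[
\dim\Sy\le\dim\g(\kappa,\lambda).
\]
If equality holds, then the EDS is trivializable near every point of $\E$.
\end{thm}

The proof avoids the Tanaka filtration of the system. We use instead a grading of the coordinates that depends only on $\kappa$. Symmetries need not preserve this grading, but it makes every right-hand side a perturbation of higher weight. We first show that a symmetry is determined by its Taylor series at any one point.

\begin{lem}\label{flat}
A symmetry that vanishes to infinite order at one point of $\E$ is zero.
\end{lem}

\begin{proof}
Put $\xi=S(x)$ and $S'=S-\xi X_f$. Then $S'$ commutes with $X_f$, so
\[
S'=\sum_{a,i}(X_f^iQ^a)\p_{y^a_i},\qquad Q^a=S(y^a_0)-\xi y^a_1 .
\]
Since $S$ preserves $F$, the functions $\xi$ and $S(y^a_i)$, $i\le\lambda_a$, are constant along $F$. In particular $\xi=-\p S'(y^1_{\lambda_1})/\p y^1_{\lambda_1+1}$. These formulas show that, at any point, $S$ vanishes to infinite order if and only if $S'$ does, and also if and only if $\xi$ and all the $S(y^a_0)$ do. The condition on $S'$ is preserved by the flow of $X_f$. The condition on $\xi$ and $S(y^a_0)$ is preserved by the flows of the coordinate fields spanning $F$. These fields together with $X_f$ are bracket-generating, and $\E$ is connected. The claim follows from the Chow--Rashevskii theorem.
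\end{proof}

Fix a point $o\in\E$. Translate $x$, and subtract from each $y^a$ the Taylor polynomial of degree $k_a$ of the solution through $o$. This preserves $F$ and the form of the system. So we may assume that $o$ is the origin and $f^a(o)=0$.

Give $x$ the weight $1$ and $y^a_i$ the weight $k_a-i$, and give the coordinate vector fields the opposite weights. The corresponding dilations $\delta_t$ are generated by
\[
Z=x\p_x+\sum_{a,i}(k_a-i)\,y^a_i\p_{y^a_i}\in\g(\kappa,\lambda).
\]
The field $X$ has weight $-1$, while all terms of $X_f-X$ have weight $\ge0$. The \emph{leading term} of a non-zero symmetry is the homogeneous part of lowest weight in its Taylor series at $o$. Let $\Sy^w$ consist of the symmetries with no terms of weight $<w$. The graded Lie algebra $\gr\Sy$ of this filtration is spanned by the leading terms.

\begin{lem}\label{graded}
The algebra $\gr\Sy$ is a graded subalgebra of $\g(\kappa,\lambda)$, and $\dim\gr\Sy=\dim\Sy$.
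\end{lem}

\begin{proof}
Let $\bar S$ be the leading term of $S$. The terms of lowest weight in $[X_f,S]=X_f(\xi)X_f$ give $[X,\bar S]=X(\bar S(x))X$. Invariance of $F$ means that certain coefficients of $S$ are independent of certain coordinates, and this passes to $\bar S$. So $\bar S\in\g(\kappa,\lambda)$. As this algebra is finite-dimensional, $\Sy^w=\Sy^{w+1}$ for all large $w$. Then $\Sy^w=0$ for large $w$ by Lemma~\ref{flat}, and the dimensions agree.
\end{proof}

\begin{lem}\label{euler}
If $Z\in\gr\Sy$, then the EDS is trivializable near $o$.
\end{lem}

\begin{proof}
Let $Z+Z'$ be a symmetry with leading term $Z$, and let $U$ be a small coordinate box centered at $o$. On $[0,1]\times U$ consider the distributions $F$ and $\langle X_t\rangle$, tangent to the slices $t=\mathrm{const}$, where
\[
X_t=X+\sum_a(f^a\circ\delta_t)\,\p_{y^a_{k_a-1}} .
\]
The slice $t=0$ carries the trivial EDS, and the slice $t=1$ carries the given one. For $t>0$ we have $X_t=t\,\delta_t^*X_f$. Hence both distributions are preserved by $\delta_t^*(Z+Z')=Z+\delta_t^*Z'$. They are also preserved by $t\p_t-Z$, which is tangent to the fibers of the map $(t,q)\mapsto\delta_tq$. Adding these fields and dividing by $t$, we find that they are preserved by
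\[
W=\p_t+t^{-1}\delta_t^*Z' .
\]
All terms of $Z'$ have weight $\ge1$. By Taylor's formula $W$ extends smoothly to $t=0$, and it equals $\p_t$ along $[0,1]\times\{o\}$. Its flow for time one is therefore defined near $(0,o)$, and it takes the trivial EDS to the given one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
The inequality is Lemma~\ref{graded}. In the case of equality, $\gr\Sy=\g(\kappa,\lambda)$ contains $Z$ for every choice of $o$, and Lemma~\ref{euler} applies.
\end{proof}

The theorem also allows us to compare different orders.

\begin{cor}\label{order}
If $k_a+2\le k_b$, then replacing the orders $k_a,k_b$ by $k_a+1,k_b-1$ strictly decreases $\dim\g(\kappa,0)$. Among all systems of $m\ge2$ equations of orders at least two and of total order $n>2m$, the largest dimension of the point symmetry algebra is
\[
(m+1)^2+\binom{n-m+1}{m}.
\]
\end{cor}

\begin{proof}
Put $k=k_a$ and $l=k_b$, and replace the two corresponding trivial equations by
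\begin{equation}\label{branch}
y^{(k)}=z^{(l-1)},\qquad z^{(l)}=0 .
\end{equation}
The substitution $\tilde z=z-\frac{k!}{(l-1)!}x^{l-1-k}y$ turns these into $y^{(k+1)}=0$, $\tilde z^{(l-1)}=0$. Trivial systems with different multisets of orders are not point equivalent, because the ranks of the distributions~\eqref{recover} determine the orders. So the first claim follows from Theorem~\ref{bound}. Up to a permutation, every $\kappa$ of total order $n$ is obtained from $(2,\dots,2,n-2m+2)$ by such replacements. For this tuple~\eqref{dim} gives the stated number.
\end{proof}

\section{Submaximal pairs of equations}\label{sec:gap}

In this section $\kappa=(k,l)$ with $2\le k<l$, the shift is $\lambda=0$, and $\g=\g(\kappa,0)$. We denote the unknown functions by $y,z$ and write symmetries as vector fields on $\R^3$. Put $d=k-1$, $e=l-1$ and
\[
K=x^2\p_x+d\,xy\,\p_y+e\,xz\,\p_z,\qquad H=[\p_x,K]=2x\p_x+d\,y\p_y+e\,z\p_z .
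\]
By Proposition~\ref{list}, or by~\cite[Proposition~1]{dz13}, for $k\ge3$ the algebra $\g$ has the basis
\[
\p_x,\ x\p_x,\ K,\ y\p_y,\ z\p_z,\qquad x^i\p_y\ (i\le d),\qquad x^iy^j\p_z\ (i+dj\le e).
\]
Its Levi subalgebra is $\langle\p_x,H,K\rangle$. If $\nu$ is the number of the fields $x^iy^j\p_z$, then $\dim\g=k+5+\nu$. For $k=2$ we must add $y\p_x$ and $y(x\p_x+y\p_y+ez\p_z)$. Then $\g=\gl(3,\R)\ltimes S^e\R^3$ and $\dim\g=9+\nu$.

\begin{thm}\label{gap}
Let $2\le k<l$. The largest dimension of the point symmetry algebra of a non-trivializable system of order $(k,l)$ is $\dim\g-\gamma$, where $\gamma$ is as follows. If $k=2$, then $\gamma=3$. If $k\ge3$, then $\gamma=1$ in the cases
\[
k=3;\qquad l=k+2;\qquad k-1\mid l+1;\qquad k=5\text{ and }l\text{ odd},
\]
and $\gamma=2$ in all other cases.
\end{thm}

We first construct systems with this many symmetries, and then prove the upper bound.

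\subsection{The models}
Let $n$ be the least integer with $nd>l$. Note that $n\ge2$. Consider the system
\begin{equation}\label{model}
y^{(k)}=0,\qquad z^{(l)}=l!\,\big(y^{(d)}/d!\big)^n .
\end{equation}
Its solutions are the polynomials $y=ax^d+bx^{d-1}+\cdots$ and $z=a^nx^l+\cdots$, with all lower coefficients arbitrary. A vector field is a symmetry if its generating functions, evaluated on any solution, give a tangent vector to this family. Comparing the top coefficients, we find the symmetries
\begin{gather*}
\p_x,\qquad x^i\p_y\ (i<d),\qquad x^d\p_y+nx^{l-(n-1)d}y^{n-1}\p_z,\\
x^iy^j\p_z\ (i+dj\le e),\\
c_1x\p_x+c_2y\p_y+c_3z\p_z\quad\text{with }(l-nd)c_1+nc_2-c_3=0 .
\end{gather*}
They span a space of dimension $k+3+\nu$. If $nd=l+1$, then $K+y^n\p_z$ is a further symmetry, since its generating functions on a solution are $bx^d+\cdots$ and $na^{n-1}bx^l+\cdots$. So we have $\dim\g-3$ independent symmetries if $k=2$. If $k\ge3$, we have $\dim\g-1$ of them when $d\mid l+1$, and $\dim\g-2$ otherwise.

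System~\eqref{model} is not trivializable near the origin. Otherwise, by Lemma~\ref{graded}, it would have a local symmetry with leading term $Z=x\p_x+ky\p_y+lz\p_z$. The diagonal symmetries listed above act diagonally on Taylor series, and hence diagonalizably on the finite-dimensional algebra of local symmetries. So we may assume that this symmetry commutes with them. Each monomial field in its Taylor series then has a multidegree in $x,y,z$ that is an integer multiple of $(l-nd,\,n,\,-1)$. But the multidegree of a monomial field has at most one negative entry, and such an entry equals $-1$. As $l-nd<0$ and $n\ge2$, only the zero multiple occurs. So the Taylor series is $Z$ itself. This is impossible, because $Z$ gives the two sides of the second equation in~\eqref{model} the different weights $0$ and $n$.

Now let $l=k+2$ and $k\ge4$. Then $\nu=k+5$ and $\dim\g=2k+10$. System~\eqref{branch} is equivalent to the trivial system of order $(k+1,k+1)$, which has $2k+9$ independent symmetries by~\eqref{dim}.

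The remaining models are built from line bundles on surfaces. For $k=3$, take the graphs of M\"obius transformations in $\mathbb P^1\times\mathbb P^1$ and the bundle $\mathcal O(p,q)$, where $q=\lfloor e/2\rfloor$ and $p=e-q$. (The analogous system of order $(3,3)$ appears in~\cite{kt}.) For $k=5$ and $e$ even, take the smooth conics in $\mathbb P^2$ and the bundle $\mathcal O(e/2)$. In both cases the curves are locally the solutions of an equation of order $k$ for $y(x)$. The bundle has degree $e$ on each of these rational curves. So its algebraic sections over the curve are the solutions of a linear equation of order $l$ for the fiber coordinate $z$. We obtain a system of order $(k,l)$.

Its symmetries include $\sll(2,\R)\oplus\sll(2,\R)$ in the first case and $\sll(3,\R)$ in the second. They also include the scaling of the fibers and the translations by global sections over the surface. These sections form a space of dimension $(p+1)(q+1)$ or $\binom{e/2+2}{2}$ respectively, and both numbers equal $\nu=\sum_j\max(e+1-dj,0)$. In total we get $k+4+\nu=\dim\g-1$ symmetries. The systems are not trivializable, since the Levi subalgebra of $\g$ is $\sll(2,\R)$.

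\subsection{The upper bound}
Suppose that a system is not trivializable near $o$ and that $\dim\Sy>\dim\g-\gamma$. We use the weights of Section~\ref{sec:nlin} and put $\h=\gr\Sy$. By Lemma~\ref{euler}, $Z\notin\h$. So $\h$ has positive codimension in the part $\g_0$ of weight zero. This settles the case $\gamma=1$. In the other cases we find a normal form for a subalgebra $\sll(2,\R)\subset\Sy$ and derive a contradiction.

\emph{Step 1: a simple subalgebra of $\h$.}
If $\gamma=2$, then $\h$ contains all components of $\g$ of non-zero weight. We put $\lgg=\langle\p_x,H,K\rangle\subset\h$.

If $\gamma=3$, let $\lgg\cong\sll(3,\R)$ be generated by $\p_x,x\p_y,y\p_x,K$. The algebra $\h$ contains at least three of the four components $\lgg_{\pm1},\lgg_{\pm2}$, and any three of them generate $\lgg$. So $\lgg\subset\h$. The irreducible $\lgg$-module $S^e\R^3$ has dimension at least $6$, so it meets $\h$ non-trivially and therefore lies in $\h$.

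In both cases $\p_y,\p_z\in\h$. The component $\lgg_0$ is spanned by $H$ and, if $k=2$, by $H'=3y\p_y+ez\p_z$, which commutes with $\p_x$ and $K$.

\emph{Step 2: lifting to $\Sy$.}
Choose a linear map $u\mapsto\hat u$ from $\lgg$ to $\Sy$ such that each homogeneous $u$ is the leading term of $\hat u$. If it is not a homomorphism, then the lowest part of $[\hat u,\hat v]-\widehat{[u,v]}$ is a $2$-cocycle on $\lgg$ with values in $\h$, homogeneous of some positive weight. By Whitehead's lemma it is the coboundary of a cochain of the same weight. So we can remove it without changing the leading terms. Since the filtration of $\Sy$ is finite, after finitely many corrections we obtain a homomorphism. Denote the image of $\p_x$ by $S_x$.

By the representation theory of split semisimple Lie algebras, the operators $\ad\hat u$, $u\in\lgg_0$, and $\ad\hat K\circ\ad S_x$ on $\Sy$ commute and are diagonalizable. They preserve the filtration. So the joint eigenvectors $\p_y,\p_z\in\h$ are the leading terms of joint eigenvectors $S_y,S_z\in\Sy$ with the same eigenvalues. In a finite-dimensional $\sll(2,\R)$-module, $\ad\hat K\circ\ad S_x$ and $\ad S_x$ have the same kernel. Hence $[S_x,S_y]=[S_x,S_z]=0$.

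A field whose terms all have weight $\ge0$ vanishes at $o$. So the lift of $\lgg_0$ vanishes at $o$, and $S_x(o)=X_f(o)$. The fields
\begin{equation}\label{transl}
(\ad\hat K)^iS_y\quad(0\le i\le d),\qquad(\ad\hat K)^jS_z\quad(0\le j\le e)
\end{equation}
have non-zero multiples of $x^i\p_y$ and $x^j\p_z$ as leading terms. Therefore, together with $S_x$, they form a basis of $T_o\E$.

\emph{Step 3: new coordinates.}
Project the symmetries to $\R^3$, and let $\bar o$ be the image of $o$. The fields $S_x,S_y,S_z$ are independent at $\bar o$. We introduce new coordinates, again denoted by $x,y,z$, by the map
\[
(x,y,z)\mapsto\exp(xS_x)\exp(yS_y)\exp(zS_z)\,\bar o .
\]
Then $S_x=\p_x$, and $S_y=\p_y$ because $S_y$ commutes with $S_x$. The flows of the lift of $\lgg_0$ fix $\bar o$ and rescale $S_x,S_y,S_z$. So $\hat H=H$ in the new coordinates, and $\hat H'=H'$ if $k=2$. As the coefficients $2,d,e$ of $H$ are positive, the smooth eigenvectors of $\ad H$ are polynomial fields. The eigenvalue $-e$ of $S_z$ is the smallest possible one. So $S_z$ has constant coefficients, and $S_z=\p_z$.

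The difference $P=\hat K-K$ satisfies $[\p_x,P]=0$ and $[H,P]=2P$. Thus $P$ is a linear combination of the fields
\begin{equation}\label{res}
\begin{aligned}
&y^iz^j\p_x&&\text{with }di+ej=4,\\
&y^iz^j\p_y&&\text{with }di+ej=d+2,\\
&y^iz^j\p_z&&\text{with }di+ej=e+2 .
\end{aligned}
\end{equation}

\emph{Step 4: the possible terms of $P$.}
Let $\gamma=2$. Then $3\le d<e$, $e\ne d+2$ and $d\nmid e+2$. So the second and third equations in~\eqref{res} have no solutions. The first requires $d=4$ or $(d,e)=(3,4)$, and the latter is excluded because $3\mid6$. Hence either $P=0$, or $d=4$ and $P=cy\p_x$ with $c\ne0$. In the second case $e$ is odd, since $\gamma=2$. For a function $\varphi(x,y)$ we then have
\[
[\hat K,\varphi\p_z]=\big((x^2+cy)\varphi_x+4xy\varphi_y-ex\varphi\big)\p_z .
\]
It follows that, as power series in $t$,
\[
e^{t\ad\hat K}\p_z=\big(1-2tx+t^2(x^2-cy)\big)^{e/2}\p_z ,
\]
because both sides satisfy $\p_t\Phi=[\hat K,\Phi]$ and agree at $t=0$. For odd $e$ the right-hand side is not polynomial in $t$, as one sees by putting $x=0$. But $\ad\hat K$ is nilpotent on $\Sy$. This contradiction shows that $P=0$.

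Let $\gamma=3$, so that $d=1$. Now $P$ also commutes with $H'$. In the three lines of~\eqref{res} this means $3i+ej=0$, $3i+ej=3$ and $3i+ej=e$ respectively. The only solution is the field $z\p_y$ for $e=3$.

In all cases, therefore, $\hat K=K+cz\p_y$, where $c=0$ unless $(k,l)=(2,4)$.

\emph{Step 5: recovering the system.}
The fields~\eqref{transl} now have the form $\alpha(x)\p_y+\beta(x)\p_z$. Since the symmetry $S_x$ is tangent at $o$ to the solution through $o$, this solution is the line $y=z=0$. By Step~2, the nearby solutions are exactly its images under the flows of the linear combinations of~\eqref{transl}. So they are the graphs of the small pairs $(\alpha,\beta)$ in the span of~\eqref{transl}.

If $c=0$, these are the pairs of polynomials of degrees at most $d$ and $e$. Then the system is trivializable near $o$, contrary to our assumption. If $c\ne0$, the span has the basis
\[
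(1,0),\quad(x,0),\quad(0,1),\quad(0,x),\quad(0,x^2),\quad(cx^2,x^3).
\]
After rescaling $y$, we obtain system~\eqref{branch} for $(k,l)=(2,4)$. It is equivalent to the trivial system of order $(3,3)$, which has $13$ independent symmetries. But $\dim\Sy>\dim\g-3=16$. This contradiction completes the proof of Theorem~\ref{gap}.\qed

\end{document}
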